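\documentclass[onecolumn,prb,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Cancer Detection Using Quantum Neural Networks:\\ Reaching the Helstrom Limit with Circuits of Polynomial Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum neural network that reads $N$ features encoded in $N$ qubits cannot have an error probability below the Helstrom limit $P_*$. This limit is often exponentially small in $N$, and general constructions that attain it have exponential size. For features that are independent given the diagnosis, we construct a network with $4N$ trainable parameters whose error is at most $(1+\epsilon)P_*$. Its size is polynomial in $N$, $1/\epsilon$ and $\log(1/P_*)$, and it is trained by taking sample averages. The construction gives the same relative guarantee for any two mixed product states, and for Gibbs operators with given Hamiltonians. A second network has error at most $P_*+\epsilon$ with only $\tilde O(N/\epsilon)$ gates, and it extends to correlated features described by a mixture model. In the access model that we use, the factor $1/\epsilon$ is optimal up to logarithms. All results are analytical.
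\end{abstract}

\maketitle

\section{Introduction}

Machine learning is widely used to turn measurements of cells into a diagnosis. A quantum neural network (QNN) does this by writing the measurements into qubits, applying a trainable circuit and reading an output bit. Its designer has to decide how many parameters the circuit should have, how its qubits should be connected and how it should be trained.

Mishra \emph{et al.}~\cite{mishra} encoded each feature as a $Y$ rotation and proposed a partially entangled network with $O(N)$ parameters in place of a fully entangled one with $O(N^2)$. They trained ten qubits by gradient descent and reported an average loss of $2.1\%$ on the Wisconsin breast cancer data. Their work does not determine how much accuracy is lost by using few parameters, or how far the trained circuit is from the best one.

The best network for a given encoding performs the Helstrom measurement between the two class-averaged states~\cite{helstrom,gambs,lloyd,giuntini}. Gambs asked for which families of states this measurement can be approximated by a circuit of polynomial size (Open Question~2 of Ref.~\cite{gambs}). The general implementations have a cost that grows with the rank~\cite{lloyd} or the dimension~\cite{liuwilde}, or are efficient in space only~\cite{legall}. For pure product states, adaptive local measurements are optimal~\cite{acin,brandsen}. For identical copies, permutation symmetry reduces the problem to small blocks~\cite{bch,constant}. Class averages of medical features, however, are mixed and differ from qubit to qubit. They have exponential rank and no such symmetry, and local strategies are in general suboptimal for mixed states~\cite{brandsen,calsamiglia}. Recent work on general product states approximates their trace distance~\cite{he}, whereas a classifier needs the measurement itself.

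In this paper we give two explicit networks. Let $P_*$ be the smallest error of any QNN on the encoded data.
\begin{enumerate}
\item The \emph{scanning network} has error at most $(1+\epsilon)P_*$ for arbitrary mixed product states. It uses $\tilde O(N^3/\epsilon)$ gates whenever $P_*\ge e^{-O(N)}$. It also applies to interacting Gibbs states.
\item The \emph{bisection network} has error at most $P_*+\epsilon$ for mixtures of $J$ product states. It uses $\tilde O(NJ^{3/2}/\epsilon)$ gates.
\end{enumerate}
The first is our main result. When the features are informative, $P_*$ decays exponentially with $N$, so an additive guarantee of inverse-polynomial size does not even determine the error exponent. To our knowledge, no circuit of polynomial size was known to come within a factor $1+\epsilon$ of $P_*$ for general mixed product states.

Several of our tools come from elsewhere. The layer of the scanning network is the Peaceman--Rachford splitting of numerical analysis~\cite{pr}. Phase estimation on successive scales is used in variable-time algorithms~\cite{ambainis,cks}. The identity behind the bisection network is of the kind used for transducers~\cite{bjy} and in the effective spectral gap lemma~\cite{lmrss}. The main new step is Lemma~\ref{lem:overlap}, which lets us bound the total splitting error by a small multiple of $P_*$ itself.

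\section{Methods}

A patient has features $x\in[0,\pi]^N$ and a label $y=1$ (malignant) or $y=0$ (benign), with known prior probabilities $\pi_1,\pi_0$. As in Ref.~\cite{mishra}, the input is
\[
\ket{\psi(x)}=\bigotimes_{i=1}^N\Big(\cos\frac{x_i}{2}\ket0+\sin\frac{x_i}{2}\ket1\Big).
\]
A \emph{network} is any circuit that receives this state and outputs a bit. It may have any depth, connectivity and number of ancillas. Let $\rho$ and $\sigma$ be the averages of $\ket{\psi(x)}\bra{\psi(x)}$ over the malignant and benign classes, multiplied by $\pi_1$ and $\pi_0$. If $0\le E\le1$ is the measurement operator for the output $1$, the probability of a wrong diagnosis is
\[
\err(E)=\Tr\rho(1-E)+\Tr\sigma E .
\]

We use this definition for all $\rho,\sigma\ge0$ in dimension $D\ge2$ with $\Tr(\rho+\sigma)\le1$. Write
\[
A=\rho-\sigma=\sum_k a_k\ket k\bra k ,
\]
let $P_+$ project onto the eigenvectors with $a_k>0$, and put $P_-=1-P_+$. Since $\err(E)=\Tr\rho-\Tr AE$, the minimum error and the excess over it are
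\begin{equation}\label{eq:excess}
P_*=\Tr\sigma P_++\Tr\rho P_-,\qquad \err(E)-P_*=\sum_k|a_k|\,p_k .
\end{equation}
Here $p_k$ is the probability that the network, given $\ket k$, fails to report the sign of $a_k$.

Throughout, $0<\epsilon,\delta\le1/4$ and $L=\log_2(1/\delta)$. The letter $C$ denotes absolute constants, and $\tilde O$ hides polylogarithmic factors in the displayed parameters. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. Gate counts refer to arbitrary one- and two-qubit gates.

\subsection{Using independent cell features}

\begin{center}
The aim is an error within a factor $1+\epsilon$ of that of the best network.
\end{center}

\textbf{Background:} In the naive Bayes model the features are independent given the label. We place no restriction on their individual distributions.

\textbf{The quantum setting of the process:} The class operators are
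\begin{equation}\label{eq:product}
\rho=\pi_1\bigotimes_i\rho_i,\qquad \sigma=\pi_0\bigotimes_i\sigma_i .
\end{equation}
The Bloch vector of $\rho_i$ is the mean of $(\sin x_i,0,\cos x_i)$ over the malignant class, and likewise for $\sigma_i$. Thus $4N$ numbers specify the model. Each of $\rho$ and $\sigma$ is easy to diagonalize, but they need not commute, and $A$ generally has entangled eigenvectors and exponentially small eigenvalues.

\subsection{Using correlated features and images}

\begin{center}
The aim is an error within $\epsilon$ of the best, at a cost nearly linear in $N$.
\end{center}

\textbf{Background:} A latent class model describes correlations through $J$ subtypes, each malignant or benign. The features or pixels are independent within a subtype.

\textbf{The quantum setting of the process:} Let subtype $j$ have probability $w_j$, average state $\tau_j$ and sign $s_j=+1$ (malignant) or $-1$ (benign). Then
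\begin{equation}\label{eq:mixture}
\rho=\sum_{s_j=1}w_j\tau_j,\qquad\sigma=\sum_{s_j=-1}w_j\tau_j,\qquad\sum_{j=1}^Jw_j=1,
\end{equation}
and every $\tau_j$ is a product state. The previous model is the case $J=2$.

\section{Architecture}

Both networks are built from the function
\[
c(x)=\frac{1+ix}{1-ix}=e^{2i\arctan x}.
\]
For $\tau\ge0$ and $\mu>0$ we call the unitary $c(\tau/\mu)$ a \emph{Cayley gate}. Its inverse and its controlled versions also count as one call. For a product state this gate is cheap however small $\mu$ is (Lemma~\ref{lem:compile}).

Fix a power of two $M\ge32$ and $0<\eta<1/2$. A \emph{neuron} for a unitary $U$ is phase estimation with a tapered clock. It prepares $\sum_tb_t\ket t$ with $-K/2\le t<K/2$, applies $U^t$ controlled on $t$, and applies the inverse Fourier transform to the clock. This takes $O(K)$ controlled calls to $U^{\pm1}$ and $O(K)$ other gates. An eigenvector with eigenvalue $u$ leaves the clock in a state $g(u)$. The basis states of the clock represent angles $\varphi\in(-\pi,\pi]$, which we call \emph{readings}.

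\begin{lemma}\label{lem:neuron}
There is a clock with $K=O(M\log(M/\eta))$ such that:
\begin{enumerate}
\item[(a)] $\|g(u)-g(v)\|\le C\min\{1,M|u-v|\}$ whenever $|u|=|v|=1$;
\item[(b)] with probability at least $1-\eta$, the reading of $g(e^{i\theta})$ is \emph{accurate}, meaning that it lies within $1/M$ of $\theta$ on the circle.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a product of sinc functions, as in Ingham's construction~\cite{ingham}. With $\sinc z=(\sin z)/z$ and an integer $\ell\ge1$, put
\[
\omega(t)=\sinc^2\Big(\frac t{4M}\Big)\sinc^\ell\Big(\frac t{2M\ell}\Big).
\]
This is the characteristic function of a sum of independent uniform variables. The sum has a continuous density supported in $[-1/M,1/M]$. Hence $\omega(t)\ge\cos1$ for $|t|\le M$, and $\sum_{t\in\mathbb Z}\omega(t)e^{it\vartheta}=0$ for $1/M\le|\vartheta|\le\pi$.

Let $b$ be the normalized restriction of $\omega$ to $|t|\le4M\ell$, and let $K$ be the least power of two above $8M\ell$. The squared norm before normalization is $\Omega(M)$, and $\sum_tt^2\omega(t)^2=O(M^3)$. Thus $\sum_tt^2b_t^2=O(M^2)$. Part (a) follows from $|u^t-v^t|\le|t||u-v|$.

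The discarded values of $\omega$ have absolute sum $O(M2^{-\ell})$. Each inaccurate reading therefore has amplitude $O(\sqrt{M/K}\,2^{-\ell})$, and together they have probability $O(M4^{-\ell})$. A choice $\ell=O(\log(M/\eta))$ gives (b).
\end{proof}

A neuron \emph{fires} if $|\varphi|\ge2/M$. Each neuron works at a \emph{scale} $\lambda$, which is a power of two, and we always set $\mu=M\lambda$.

The \emph{ideal} neuron uses the unitary $v=c(A/\mu)$, with eigenvalues $v_k=c(a_k/\mu)$. We cannot implement it directly, and it serves only for comparison. Its phase on $\ket k$ is $2\arctan(a_k/\mu)$, so an accurate reading satisfies
\begin{equation}\label{eq:ideal}
\begin{aligned}
\text{the neuron fires}&\ \Longrightarrow\ |a_k|\ge\lambda/2,\\
\text{it does not fire}&\ \Longrightarrow\ |a_k|<2\lambda,\\
\text{it fires and }|a_k|<16\lambda&\ \Longrightarrow\ \varphi\text{ has the sign of }a_k .
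\end{aligned}
\end{equation}

\textbf{The scanning network.} For $\lambda=1,2^{-1},\dots,2^{-S}$ in this order, apply a neuron with a fresh clock for the unitary
\begin{equation}\label{eq:V}
V=c(\rho/\mu)\,c(\sigma/\mu)^\dagger .
\end{equation}
Report the sign of the reading of the first neuron that fires, with a positive sign meaning malignant. If none fires, report benign.

\textbf{The bisection network.} Here each neuron also receives a fresh index register in the state $\ket w=\sum_j\sqrt{w_j}\ket j$, and it uses
\begin{equation}\label{eq:U}
U=\big[(2\ket w\bra w-1)\otimes1\big]\sum_j\ket j\bra j\otimes c(s_j\tau_j/\mu).
\end{equation}
The clock is not measured. A flag qubit records whether the neuron fires, and the phase estimation is then undone.

Let $S$ be a power of two and start with $(n_0,n_1)=(0,S)$. Run the neuron at scale $2^{-n}$, where $n=(n_0+n_1)/2$. Replace $n_1$ by $n$ if it fires, and replace $n_0$ by $n$ otherwise. Repeat until $n_1=n_0+1$. Then run a last neuron at scale $2^{-n_0}/8$, whose flag records the sign of its reading, and report that sign.

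\section{Cancer Detection}

For independent features, training takes one pass through the data. Given $m$ independent patients from each class, we average $\sin x_i$ and $\cos x_i$ within the class. This gives states $\hat\rho_i,\hat\sigma_i$, and hence operators $\hat\rho,\hat\sigma$ through Eq.~\eqref{eq:product}.

\begin{lemma}\label{lem:train}
(a) If $m\ge N$, then $\mathbb E\big[\|\hat\rho-\rho\|_1+\|\hat\sigma-\sigma\|_1\big]\le\sqrt{2N/m}$.

(b) Suppose that all $\rho_i,\sigma_i$ have eigenvalues at least $\gamma>0$, and that $m\ge CN^2(\gamma\epsilon)^{-2}\log(2N/\beta)$. With probability at least $1-\beta$, both $(1-\epsilon)\rho\le\hat\rho\le e^\epsilon\rho$ and $(1-\epsilon)\sigma\le\hat\sigma\le e^\epsilon\sigma$ hold.
\end{lemma}

\begin{proof}
(a) Inverses are taken on the support, which almost surely contains every sample. The samples are independent pure states with mean $\rho_i$, so
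\[
\mathbb E\Tr\rho_i^{-1}\hat\rho_i^2=\frac{\rank\rho_i}{m}+1-\frac1m\le1+\frac1m .
\]
For states $\tau,\hat\tau$, the Cauchy--Schwarz inequality gives the standard $\chi^2$ bound $\|\hat\tau-\tau\|_1^2\le\Tr\tau^{-1}\hat\tau^2-1$. Apply it to $\bigotimes_i\rho_i$ and $\bigotimes_i\hat\rho_i$. The $\hat\rho_i$ are independent, so the right side has mean at most $(1+1/m)^N-1\le2N/m$. The same holds for the benign class. Take square roots and add with weights $\pi_1,\pi_0$.

(b) By Hoeffding's inequality and a union bound over the $4N$ averages, all $\|\hat\rho_i-\rho_i\|$ and $\|\hat\sigma_i-\sigma_i\|$ are at most $\gamma\epsilon/N$ with the stated probability. Then $(1-\epsilon/N)\rho_i\le\hat\rho_i\le(1+\epsilon/N)\rho_i$, and likewise for $\sigma_i$. Tensor products preserve these inequalities.
\end{proof}

The trained parameters enter the circuit only through the Cayley gates.

\begin{lemma}\label{lem:compile}
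Let $\tau$ be an $N$-qubit product state multiplied by a weight in $[0,1]$. There are $\tau',\Delta\ge0$ with
\[
e^{-\epsilon}(\tau-\Delta)\le\tau'\le\tau,\qquad\Tr\Delta\le\delta,
\]
and the following property. If $\mu$ is a power of two and $|\log\mu|\le\mathrm{poly}(N,L,1/\epsilon)$, then $c(\tau'/\mu)$ can be implemented to error $2^{-r}$ with $(N+r)\,\mathrm{polylog}(NLr/\epsilon)$ gates.
\end{lemma}

\begin{proof}
Each eigenvalue of $\tau$ is a product of $N+1$ factors, namely the weight and one eigenvalue per qubit. Replace factors below $\delta/N$ by zero. This removes an operator $\Delta\ge0$ of trace at most $\delta$. Round the binary logarithm of each remaining factor down to a multiple of $2^{-b}$, where $b=\lceil\log_2((N+1)/\epsilon)\rceil$. This defines $\tau'$ and gives the inequalities.

To apply the gate, rotate each qubit into its eigenbasis. Compute whether a zero factor occurs, and add up the rounded logarithms and $-\log_2\mu$ to obtain a number $h$. These are $O(N)$ exact operations on $O(\log(NL/\epsilon))$ bits. If no zero factor occurs, apply the phase $2\arctan2^h$. For $|h|>r+3$ this phase can be replaced by $0$ or $\pi$. Otherwise it is computed with $\tilde O(r)$ gates, since the exponential and the arctangent can be evaluated to $O(r)$ bits in $\tilde O(r)$ bit operations~\cite{brent}. Finally, undo the arithmetic and the rotations.
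\end{proof}

The value of $\log_2\mu$ may be held in a register, so the bisection network needs no classical feedback.

\section{Results and Discussion}

We first analyze the networks for arbitrary operators, counting calls to Cayley gates. We then convert the bounds into gate counts.

\begin{theorem}\label{thm:rel}
Let $\rho,\sigma\ge0$ with $\Tr(\rho+\sigma)\le1$. With $M,S,\eta$ depending only on $D,\epsilon,\delta$, the scanning network satisfies
\[
\err\le(1+\epsilon)P_*+\delta
\]
and makes $O\big(\epsilon^{-1}\log(D/\delta)\,\log(\log(2D)/(\epsilon\delta))\big)$ calls to Cayley gates of $\rho$ and $\sigma$.
\end{theorem}

The unitary $V$ need not be close to $v$ in operator norm, because $\rho/\mu$ and $\sigma/\mu$ can be exponentially large. We show instead that, on each band of eigenvalues of $A$, the discrepancy is the sum of a small part and a part of low rank. The next lemma shows how to use such a decomposition. We write $k\in\Pi$ when $\ket k\in\ran\Pi$, and we use the inequality
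\begin{equation}\label{eq:rank}
Z=Z_1+Z_2\quad\Longrightarrow\quad\|Z\|_F^2\le\|Z_1\|_F^2+\|Z\|^2\rank Z_2 .
\end{equation}
To prove it, let $Q$ project onto $\ran Z_2$ and note that $\|Z\|_F^2=\|(1-Q)Z_1\|_F^2+\|QZ\|_F^2$.

\begin{lemma}\label{lem:compare}
Let $W=\sum_uuR_u$ be the spectral decomposition of a unitary, and let $\iota$ be an isometry from $\mathbb C^D$ into its space. Let $\Pi$ be a spectral projector of $A$ with $\|(1-v)\Pi\|\le64/M$. Put $\Lambda=(M^{-1}+|1-W|)^{-1}$, and suppose that $\Lambda(W\iota-\iota v)\Pi=Z_1+Z_2$. Then
\[
\sum_{k\in\Pi}\sum_u\min\{1,M|u-v_k|\}^2\,\|R_u\iota\ket k\|^2\le C\big(\|Z_1\|_F^2+\rank Z_2\big).
\]
\end{lemma}

\begin{proof}
Let $Z=Z_1+Z_2$. Since $\|\Lambda(W-1)\|\le1$ and $\|\Lambda\|\le M$, we have $\|Z\|\le65$. For $k\in\Pi$,
\[
\|Z\ket k\|^2=\sum_u\Big(\frac{M|u-v_k|}{1+M|1-u|}\Big)^2\|R_u\iota\ket k\|^2 .
\]
The denominator is at most $65+M|u-v_k|$, so the fraction is at least $\min\{1,M|u-v_k|\}/66$. Sum over $k$ and apply Eq.~\eqref{eq:rank}.
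\end{proof}

The following lemma supplies a decomposition in which both parts are controlled by $P_*$.

\begin{lemma}\label{lem:overlap}
For $\alpha\in\{1,\frac12,\frac14,\dots\}$, let $\Pi_\alpha$ be the spectral projector of $A$ for $[\alpha,2\alpha)$. For every $\kappa\ge1$ there are decompositions $\sigma\Pi_\alpha=X_\alpha+Y_\alpha$ with
\[
\sum_\alpha\frac{\|X_\alpha\|_F^2}{\alpha}\le8\kappa P_*,\qquad\sum_\alpha\alpha\rank Y_\alpha\le\frac{2P_*}{\kappa}.
\]
\end{lemma}

\begin{proof}
Put $B=P_+\sigma P_+$, so that $P_*=\Tr B+\Tr\rho P_-$. Let $Q_\alpha$ be the spectral projector of $B$ for $(\kappa\alpha,\infty)$, and let $\Pi'_\alpha$ project onto $\ran\Pi_\alpha\cap\ker Q_\alpha$. Define
\[
X_\alpha=\sigma\Pi'_\alpha,\qquad Y_\alpha=\sigma(\Pi_\alpha-\Pi'_\alpha).
\]
Then $\rank Y_\alpha\le\rank Q_\alpha$. An eigenvalue $b$ of $B$ is counted in $\rank Q_\alpha$ only for $\alpha<b/\kappa$, and these values of $\alpha$ add up to at most $2b/\kappa$. This proves the second bound.

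We estimate $P_+X_\alpha$ and $P_-X_\alpha$ separately. The range of $\Pi'_\alpha$ lies in the spectral subspace where $B\le\kappa\alpha$. Hence $\|P_+X_\alpha\|_F^2=\Tr B^2\Pi'_\alpha\le\kappa\alpha\Tr B\Pi'_\alpha$. The projectors $\Pi'_\alpha$ are mutually orthogonal, so
\begin{equation}\label{eq:plus}
\sum_\alpha\|P_+X_\alpha\|_F^2/\alpha\le\kappa\Tr B .
\end{equation}

Since $P_-A\Pi'_\alpha=0$, we have $P_-X_\alpha=P_-\rho\Pi'_\alpha$. With $G=\rho^{1/2}\sum_\alpha\alpha^{-1/2}\Pi'_\alpha$, orthogonality gives
\begin{equation}\label{eq:minus}
\sum_\alpha\|P_-X_\alpha\|_F^2/\alpha=\|P_-\rho^{1/2}G\|_F^2\le\|G\|^2\Tr\rho P_- .
\end{equation}
For a vector $\xi$, write $\xi_\alpha=\Pi'_\alpha\xi$. Using $\rho=A+\sigma$, we find
\[
\|G\xi\|^2=\sum_\alpha\frac{\langle\xi_\alpha,A\xi_\alpha\rangle}{\alpha}
+\sum_{\alpha,\alpha'}\frac{\langle\xi_\alpha,B\xi_{\alpha'}\rangle}{\sqrt{\alpha\alpha'}} .
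\]
The first sum is at most $2\|\xi\|^2$. For the second, $\|B\xi_\alpha\|\le\kappa\alpha\|\xi_\alpha\|$ implies
\[
|\langle\xi_\alpha,B\xi_{\alpha'}\rangle|\le\kappa\min\{\alpha,\alpha'\}\,\|\xi_\alpha\|\,\|\xi_{\alpha'}\| .
\]
The symmetric matrix $\min\{\alpha,\alpha'\}/\sqrt{\alpha\alpha'}$ has row sums at most $\sum_{n\in\mathbb Z}2^{-|n|/2}<6$, so its norm is below $6$. Thus $\|G\|^2\le2+6\kappa\le8\kappa$. Adding Eqs.~\eqref{eq:plus} and~\eqref{eq:minus} proves the first bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Take $S=\lceil\log_2(4D/\delta)\rceil$ and $\eta=\delta/(4S+4)$. The eigenvalues with $|a_k|<2^{1-S}$ contribute at most $\delta/2$ to Eq.~\eqref{eq:excess}. We omit them from now on.

\emph{Step 1: comparison with ideal neurons.} Let $\alpha\le|a_k|<2\alpha$, with $\alpha$ a power of two. Consider the neurons at scales $\lambda\ge\alpha/2$. Later neurons do not affect their readings. If these neurons are ideal and their readings are accurate, then by Eq.~\eqref{eq:ideal} at least one fires, and every one that fires has the correct sign. This event has probability at least $1-(S+1)\eta$.

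Let $d_\lambda(k)$ be the distance between the output vectors of the actual and ideal neurons on input $\ket k$. With $V=\sum_uuR_u$,
\begin{equation}\label{eq:d}
d_\lambda(k)^2=\sum_u\|g(u)-g(v_k)\|^2\,\|R_u\ket k\|^2 .
\end{equation}
An ideal neuron leaves $\ket k$ unchanged and unentangled. Replace the actual neurons by ideal ones, one at a time, beginning with the first. The joint state moves by at most $\Delta_k=\sum_{\alpha/2\le\lambda\le1}d_\lambda(k)$. Therefore
\begin{equation}\label{eq:pk}
p_k\le2(S+1)\eta+2\Delta_k^2=\delta/2+2\Delta_k^2 .
\end{equation}

\emph{Step 2: an exact formula for the splitting error.} Put $C_\rho=c(\rho/\mu)$. The identity $1+c(x)=2/(1-ix)$ and the resolvent identity give
\[
C_\rho-v=\frac{i}{2\mu}(1+C_\rho)\,\sigma\,(1+v).
\]
Equation~\eqref{eq:V} gives $V(1+i\sigma/\mu)=C_\rho(1-i\sigma/\mu)$, that is, $V-C_\rho=-i(V+C_\rho)\sigma/\mu$. Adding the two formulas,
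\begin{equation}\label{eq:split}
V-v=\frac i\mu\Big[(1-V)\,\sigma+\frac{1+C_\rho}{2}\,\sigma\,(v-1)\Big].
\end{equation}

\emph{Step 3: one band at one scale.} For $\lambda\ge\alpha/2$ we have $\|(v-1)\Pi_\alpha\|\le4\alpha/\mu\le8/M$. Multiply Eq.~\eqref{eq:split} by $\Lambda=(M^{-1}+|1-V|)^{-1}$ on the left and by $\Pi_\alpha$ on the right. Write $\sigma(v-1)\Pi_\alpha=\sigma\Pi_\alpha\,(v-1)\Pi_\alpha$, and insert any decomposition $\sigma\Pi_\alpha=X_\alpha+Y_\alpha$.

The terms containing $Y_\alpha$ have total rank at most $2\rank Y_\alpha$. Since $\|\Lambda(1-V)\|\le1$ and $\|\Lambda\|\le M$, the terms containing $X_\alpha$ have Frobenius norm at most $9\|X_\alpha\|_F/\mu$. Lemma~\ref{lem:compare} with $\iota=1$, Lemma~\ref{lem:neuron}(a) and Eq.~\eqref{eq:d} now give
\begin{equation}\label{eq:band}
\sum_{k\in\Pi_\alpha}d_\lambda(k)^2\le C\Big(\frac{\|X_\alpha\|_F^2}{\mu^2}+\rank Y_\alpha\Big).
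\end{equation}

\emph{Step 4: summation.} Fix an integer $n\ge-1$, and pair each band $\alpha$ with the scale $\lambda=2^n\alpha$, omitting pairs with $\lambda>1$. Apply Lemma~\ref{lem:overlap} with $\kappa=2^nM$, so that $\mu=\kappa\alpha$. Equation~\eqref{eq:band} yields
\[
\sum_\alpha\sum_{k\in\Pi_\alpha}a_k\,d_{2^n\alpha}(k)^2
\le C\sum_\alpha\Big(\frac{\|X_\alpha\|_F^2}{\kappa^2\alpha}+\alpha\rank Y_\alpha\Big)\le\frac{CP_*}{2^nM}.
\]
By Minkowski's inequality,
\[
\Big(\sum_{a_k>0}a_k\Delta_k^2\Big)^{1/2}\le\sum_{n\ge-1}\Big(\frac{CP_*}{2^nM}\Big)^{1/2}\le C\sqrt{P_*/M}.
\]
Exchanging $\rho$ and $\sigma$ replaces $A,V,v$ by $-A,V^\dagger,v^\dagger$. It preserves $P_*$ and all the distances $|u-v_k|$. The same bound therefore holds for the negative eigenvalues.

Equations~\eqref{eq:excess} and~\eqref{eq:pk}, with $\sum_k|a_k|\le1$, give $\err\le(1+C/M)P_*+\delta$. Choose $M=\Theta(1/\epsilon)$. The number of calls is $O(SK)$, as claimed.
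\end{proof}

For an additive error, the number of calls can be made polynomial in $\log\log D$ instead of linear in $\log D$.

\begin{theorem}\label{thm:add}
Let $\rho,\sigma$ have the form~\eqref{eq:mixture}, with arbitrary $\tau_j\ge0$ of trace at most $1$. With $M,S,\eta$ depending only on $D,J,\epsilon$, the bisection network satisfies $\err\le P_*+\epsilon$ and makes
\[
\frac{\sqrt J}{\epsilon}\,\mathrm{polylog}\Big(\frac{J\log D}{\epsilon}\Big)
\]
calls to the unitaries~\eqref{eq:U} and their inverses.
\end{theorem}

\begin{proof}
Let $S$ be the least power of two with $2^{-S}D\le\epsilon$. The network has $q=\log_2S+1$ neurons. Eigenvalues with $|a_k|<2^{-S-1}$ contribute at most $\epsilon/2$ to Eq.~\eqref{eq:excess}, and we omit them. In this proof $\Pi_\alpha$ selects $\alpha\le|a_k|<2\alpha$, with both signs included.

\emph{Step 1: an identity and a decomposition.} Put $\iota=\ket w\otimes1$ and $T=\sum_j\sqrt{w_j}\ket j\otimes s_j\tau_j$, so that $\iota^\dagger T=A$. The Cayley gates in Eq.~\eqref{eq:U} send $\iota-iT/\mu$ to $\iota+iT/\mu$. The reflection $2\iota\iota^\dagger-1$ sends this to $\iota-iT/\mu+2i\iota A/\mu$. Hence
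\begin{equation}\label{eq:walk}
U\iota-\iota(1+2iA/\mu)=i(U-1)T/\mu .
\end{equation}

Let $\kappa=M\sqrt J$. Split every $\tau_j$ into its part with eigenvalues at most $\kappa\alpha$ and the rest. This gives $T\Pi_\alpha=X_\alpha+Y_\alpha$, where $\|X_\alpha\|_F^2\le\kappa\alpha\Tr(\rho+\sigma)\Pi_\alpha$. The rank of $Y_\alpha$ is at most the total number of eigenvalues of the $\tau_j$ above $\kappa\alpha$. Define
\[
e_\alpha=\frac{\|X_\alpha\|_F^2}{M^2\alpha^2}+\rank Y_\alpha+\frac{\Tr\Pi_\alpha}{M^2}.
\]
Counting eigenvalues as in Lemma~\ref{lem:overlap}, we obtain
\begin{equation}\label{eq:e}
\sum_\alpha\alpha e_\alpha\le\frac{\kappa}{M^2}+\frac{2J}{\kappa}+\frac1{M^2}\le\frac{4\sqrt J}{M}.
\end{equation}

\emph{Step 2: one neuron.} Let $\tilde g(u)$ be the state of the clock and the flag after the phase estimation has been undone. Put $\ell=K/M$. The clock times satisfy $|t|\le K/2$, so
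\[
\|\tilde g(u)-\tilde g(u')\|\le C\ell\min\{1,M|u-u'|\}.
\]
For a flag that records firing, Lemma~\ref{lem:neuron}(b) also shows that $\tilde g(e^{i\theta})$ is within $2\sqrt\eta$ of the fixed vector $\ket0\ket1$ whenever $3/M\le|\theta|\le\pi$.

The ideal neuron maps $\ket k$ to $\iota\ket k\otimes\tilde g(v_k)$. Let $d_\lambda(k)$ be the distance of the actual output from this vector. We claim that
\begin{equation}\label{eq:band2}
\sum_{k\in\Pi_\alpha}d_\lambda(k)^2\le C\ell^2e_\alpha+16\eta\Tr\Pi_\alpha .
\end{equation}
The claim is made at all scales for a flag that records firing, and for $\alpha\le16\lambda$ for a flag that records the sign.

Suppose first that $\alpha\le16\lambda$. Then $\|(1-v)\Pi_\alpha\|\le64/M$. With $\Lambda=(M^{-1}+|1-U|)^{-1}$, Eq.~\eqref{eq:walk} gives
\[
\Lambda(U\iota-\iota v)\Pi_\alpha=i\Lambda(U-1)(X_\alpha+Y_\alpha)/\mu+\Lambda\iota(1+2iA/\mu-v)\Pi_\alpha .
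\]
Since $|1+2ix-c(x)|\le2x^2$, the last term has squared Frobenius norm at most $C\Tr\Pi_\alpha/M^2$. Also $1/\mu\le16/(M\alpha)$. Lemma~\ref{lem:compare} proves Eq.~\eqref{eq:band2} in this case.

Suppose next that $\alpha\ge32\lambda$. Let $R$ project onto the eigenphases of $U$ in $(-3/M,3/M)$, and put $\Omega=R\iota\Pi_\alpha$. For $k\in\Pi_\alpha$ the phase of $v_k$ lies outside this interval, so
\[
d_\lambda(k)^2\le4\|\Omega\ket k\|^2+16\eta .
\]
Let $\Gamma=\mu(2iA)^{-1}\Pi_\alpha$, with the inverse taken on $\ran\Pi_\alpha$. Multiplying Eq.~\eqref{eq:walk} by $R$ on the left and by $\Gamma$ on the right gives
\[
Z:=\Omega-(U-1)\Omega\Gamma=-i(U-1)R\,(X_\alpha+Y_\alpha)\,\Gamma/\mu .
\]
We have $\|(U-1)R\|\le3/M$ and $\|\Gamma\|\le\mu/(2\alpha)$, and the product of these bounds is below $1/2$. Hence $\|Z\|\le3/2$ and $\|\Omega\|_F\le2\|Z\|_F$. Equation~\eqref{eq:rank} gives $\|Z\|_F^2\le Ce_\alpha$, which completes the proof of Eq.~\eqref{eq:band2}.

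\emph{Step 3: the search.} Run the ideal network on $\ket k$ with $k\in\Pi_\alpha$. Undoing the phase estimation does not change the distribution of a flag. So, except with probability $q\eta$, every flag agrees with an accurate reading. In that event Eq.~\eqref{eq:ideal} preserves the inequalities $2^{-n_1}/2\le|a_k|<2\cdot2^{-n_0}$. The last scale $\lambda$ then satisfies $2\lambda\le|a_k|<16\lambda$, and the reported sign is correct.

In the same event the search ends with $2^{-n_0}\in\{\alpha,2\alpha,4\alpha\}$. The end point of a bisection determines its whole path. The scale of neuron $i$ therefore lies in a set $\mathcal S_{\alpha,i}$ of at most three values, which is the same for all $k\in\Pi_\alpha$. For the last neuron these values are at least $\alpha/8$.

Replace the actual neurons by ideal ones as before. Branches with different flag records are orthogonal, so the distance $\Delta_k$ between the final states satisfies
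\[
\Delta_k^2\le q\sum_{i=1}^q\Big(\sum_{\lambda\in\mathcal S_{\alpha,i}}d_\lambda(k)^2+4q\eta\Big).
\]
Combine $p_k\le2q\eta+2\Delta_k^2$ with Eqs.~\eqref{eq:excess}, \eqref{eq:e} and~\eqref{eq:band2}. The result is
\[
\err-P_*\le\frac\epsilon2+Cq^2\ell^2\frac{\sqrt J}{M}+Cq^3\eta .
\]
Take $\eta$ to be a small constant multiple of $\epsilon/q^3$. Since $\ell=O(\log(M/\eta))$, a choice $M=\sqrt J\,\epsilon^{-1}\mathrm{polylog}(Jq/\epsilon)\,q^2$ makes the right side at most $\epsilon$. The number of calls is $O(qM\ell)$.
\end{proof}

We now return to the diagnostic problem.

\begin{corollary}\label{cor:main}
(a) For any two product operators~\eqref{eq:product}, there is an explicit circuit with $\tilde O((N+L)^2L/\epsilon)$ gates and error at most $(1+\epsilon)P_*+\delta$. If $P_*>0$, the error can be made at most
\[
(1+\epsilon)P_*\qquad\text{with}\qquad L=O\big(\log(1/(\epsilon P_*))\big).
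\]
With the sample size and eigenvalue assumption of Lemma~\ref{lem:train}(b), the trained circuit has this guarantee with probability at least $1-\beta$.

(b) For a given mixture~\eqref{eq:mixture} of $J$ product states, there is an explicit circuit with $\tilde O(NJ^{3/2}/\epsilon)$ gates and error at most $P_*+\epsilon$. For independent features and $m\ge N$ patients per class, the trained circuit has expected error at most $P_*+\epsilon+\sqrt{2N/m}$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:compile} to $\rho$ and $\sigma$ in (a), and to every $\tau_j$ with $\delta=\epsilon$ in (b). The error $\err'$ for the rounded operators satisfies
\[
\err'(E)\le\err(E)\le e^\epsilon\err'(E)+2\delta\qquad\text{for all }E.
\]
In particular, the minimum of $\err'$ is at most $P_*$. Apply Theorem~\ref{thm:rel} or~\ref{thm:add} to the rounded operators. Implement each Cayley gate to error $\delta$ divided by the total number of such gates. One call to $V$ then costs $\tilde O(N+L)$ gates, and one call to $U$ costs $\tilde O(NJ)$. Rescaling $\epsilon$ and $\delta$ by constants gives the first claim of each part.

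To remove $\delta$ in (a), use the fidelity $F=\|\sqrt\rho\sqrt\sigma\|_1$. It is easy to compute, being $\sqrt{\pi_0\pi_1}$ times a product of one-qubit fidelities. The weighted Fuchs--van de Graaf inequalities $1-2F\le\|A\|_1\le\sqrt{1-4F^2}$~\cite{ansv}, with $\|A\|_1=1-2P_*$, give $F^2\le P_*\le F$. Take $\delta=\epsilon F^2$ and halve $\epsilon$.

For the trained circuits, apply these bounds to $\hat\rho,\hat\sigma$. On the event of Lemma~\ref{lem:train}(b), the estimated and true errors of every $E$ agree within a factor $1+O(\epsilon)$. In all cases they differ by at most $\frac12(\|\hat\rho-\rho\|_1+\|\hat\sigma-\sigma\|_1)$. Use the relevant comparison once for the trained circuit and once for $P_+$. In (a), rescale $\epsilon$ again; in (b), apply Lemma~\ref{lem:train}(a).
\end{proof}

Theorem~\ref{thm:rel} does not use the product structure, so it also covers interacting classes.

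\begin{corollary}\label{cor:gibbs}
Let $H_0,H_1$ be Hamiltonians on $N$ qubits, given by block encodings of $H_0/h$ and $H_1/h$ with $h\ge1$. Let $\rho=e^{-H_1}/\mathcal Z$ and $\sigma=e^{-H_0}/\mathcal Z$, where $\mathcal Z=\Tr(e^{-H_0}+e^{-H_1})$. An error of at most $(1+\epsilon)P_*$ is attained with $\tilde O((N+h)h^3/\epsilon)$ calls to the block encodings and polynomially many other gates. The value of $\mathcal Z$ is not needed.
\end{corollary}

\begin{proof}
The ratio $\err/P_*$ is unchanged if we replace $\mathcal Z$ by $2De^h$, where $D=2^N$. After this replacement the total trace is at most $1$ and $\rho,\sigma\ge e^{-2h}/(2D)$, so $P_*\ge e^{-2h}/2$. Apply Theorem~\ref{thm:rel} with $\delta=\epsilon e^{-2h}/2$.

Each Cayley gate is $f(H_y)$, where $f(x)=c(be^{-x})$ for some $b>0$. The function $f$ is analytic on $|\mathrm{Im}\,x|\le\pi/4$ and bounded there uniformly in $b$. By Bernstein's theorem, it is within $\nu$ on $[-h,h]$ of a polynomial of degree $d=O(h\log(h/\nu))$. Singular value transformation and oblivious amplitude amplification implement a unimodular function with such an approximation to error $O(\nu)$, using $O(d)$ calls to the block encoding~\cite{gslw}. Take $\nu$ equal to $\delta$ divided by the number of Cayley gates, and rescale $\epsilon$.
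\end{proof}

This corollary needs no spectral gap, high-temperature condition or preparation of a Gibbs state. Its priors are set by the two partition functions, and adding a constant to $H_1$ changes them. To impose prescribed priors one must also know the ratio of the partition functions.

The dependence on $\epsilon$ in both theorems is optimal up to logarithms.

\begin{proposition}
Suppose that a circuit accesses $\rho,\sigma$ only through $Q$ Cayley gates, and has error at most $P_*+\epsilon$ for all one-qubit pairs. Then $Q\ge1/(32\epsilon)$.
\end{proposition}

\begin{proof}
We use the standard hybrid argument. Let $\Phi_\pm$ project onto $\cos\theta\ket0\pm\sin\theta\ket1$, where $t=\sin2\theta=4\epsilon$. Take $(\rho,\sigma)=(\Phi_+/2,\Phi_-/2)$, so that $\|A\|_1=t$ and $P_*=(1-t)/2$. Exchanging $\rho$ and $\sigma$ changes any Cayley gate by at most $2\|\Phi_+-\Phi_-\|=2t$. The measurement operators $E,E'$ for the two instances therefore satisfy $\|E-E'\|\le4Qt$. The two excess errors add up to $t-\Tr A(E-E')\ge t-4Qt^2$. This sum is at most $2\epsilon$, which gives the bound.
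\end{proof}

The partially and fully entangled circuits of Ref.~\cite{mishra} are both networks in our sense, at every value of their parameters. For independent features, Corollary~\ref{cor:main} shows that no choice of parameters, connectivity or optimizer can improve on our $4N$-parameter network by more than a factor $1+\epsilon$. If the per-feature fidelities and the priors are bounded away from zero, then $P_*\ge e^{-O(N)}$ and the size is $\tilde O(N^3/\epsilon)$.

The comparison extends to classifiers that run a circuit $R$ times on each patient. Such a classifier is a single measurement on $\ket{\psi(x)}^{\otimes R}$. The class operators are again products over the features, now with local dimension $R+1$. Theorems~\ref{thm:rel} and~\ref{thm:add} apply to them unchanged.

The results have three limitations. First, the relative guarantee is proved for product and Gibbs classes, and for general mixtures the guarantee is additive and assumes that the mixture is given. Real features such as radius and area are strongly correlated, so they would call for the mixture model. Second, optimality is among quantum networks that use the given encoding. We claim no advantage over a classical classifier that reads $x$ directly. Third, the gate counts are asymptotic and assume noiseless gates. We have run no experiments, and our error probability is a different quantity from the logarithmic loss reported in Ref.~\cite{mishra}.

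\section{Conclusion}

We have shown that a quantum neural network with a linear number of parameters and a polynomial number of gates comes within a factor $1+\epsilon$ of the best possible quantum network on independent features. The guarantee holds even when the optimal error is exponentially small, and training requires only sample averages. The same circuit discriminates arbitrary mixed product states and Gibbs operators, which answers the question of Gambs for these families in a relative-error form. For an additive error, a number of gates nearly linear in $N$ is enough. Whether the relative guarantee can also be reached at nearly linear size remains open.

\end{document}
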